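\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Dsg}{D_{\mathrm{Sg}}}
\newcommand{\Fuk}{\mathrm{Fuk}^{\to}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lift}{Lift}
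\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\qgr}{qgr}

\title{Homological Mirror Symmetry for Fermat Singularities over the Sphere Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the category of maximally graded modules over a singularity of Fermat type lifts uniquely to the sphere spectrum, and that homological mirror symmetry holds for this lift. As an application, we determine which of the coordinate rings themselves lift to associative ring spectra.
\end{abstract}

\section{Introduction}

Let $k$ be a nonzero commutative ring, $a_1,\dots,a_n$ be units of $k$, and $p_1,\dots,p_n\ge 2$ be integers. The ring
$$
 A=k[x_1,\dots,x_n]/(a_1x_1^{p_1}+\dots+a_nx_n^{p_n})
$$
is graded by the abelian group
$$
 L=\langle \vec x_1,\dots,\vec x_n,\vec c\mid p_1\vec x_1=\dots=p_n\vec x_n=\vec c\,\rangle .
$$
For a field $k$ and $n=3$, Ueda \cite{U} identified the graded category of singularities of $A$ with
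$$
 D^b(\Fuk W_{p_1}\otimes\dots\otimes\Fuk W_{p_n}),
$$
where $\Fuk W_p$ is the directed Fukaya category of a general polynomial of degree $p$ in one variable. Together with a theorem of Orlov \cite{O}, this relates the weighted projective lines of weights $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ to simple elliptic singularities.

Futaki and Ueda \cite{FU} extended the equivalence to all $n$. They also proved, with complex coefficients, that the tensor product is the directed Fukaya category of $W_{p_1}+\dots+W_{p_n}$. Tilting objects are studied in \cite{KLM} and, for complete intersections, in \cite{HIMO}. For invertible polynomials, see \cite{HS,FKK}. These results concern categories linear over a field.

Floer complexes are expected to come from stable homotopy types \cite{CJS}, so that the universal coefficient ring for such an equivalence should be the sphere spectrum $\bS$. Lurie \cite{Rot} described representations of quivers of type $A$ in spectra by graded matrix factorizations, which corresponds to $n=1$. Bai and Hu \cite{BH} proved mirror symmetry over $\bS$ for toric varieties. In both cases the algebraic side is defined by monomials, and monoid algebras make sense over $\bS$. A Fermat polynomial involves a sum, and we will see that $A$ often does not exist over $\bS$ at all. We show that mirror symmetry nevertheless holds over $\bS$ for all exponents, and then use it to decide when $A$ exists.

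We begin with the symplectic side. Fix a connective $E_\infty$-ring $R$ with $\pi_0R=k$. The vanishing cycles $C_1,\dots,C_{p-1}$ of $W_p$ are pairs of points, and can be chosen so that only consecutive ones meet, in a single point \cite{S}. Accordingly, $\Fuk_RW_p$ is the $R$-linear category with
$$
 \map(C_i,C_i)=R,\qquad \map(C_i,C_{i+1})=R[-1],
$$
and no other morphisms. There are no compositions to specify. We write
$$
 \cF_R=\Perf(\Fuk_RW_{p_1}\otimes_R\dots\otimes_R\Fuk_RW_{p_n})
$$
for the stable $\infty$-category of perfect modules over the tensor product.

On the algebraic side, a graded $A$-module is a module over the category $\cA$ whose set of objects is $L$ and whose morphisms are $\cA(u,v)=A_{v-u}$. Passing from $A$ to $\cA$ is the point of view of Bondal and Polishchuk \cite{BP}. It keeps the category of graded modules but forgets the action of $L$ by degree shifts.

\begin{definition}
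A \emph{lift} to $R$ of a $k$-linear category $B$ is an $R$-linear category $B_R$ with the same objects and connective mapping spectra, together with an equivalence $k\otimes_RB_R\simeq B$. Lifts of algebras and graded algebras are defined in the same way, as $E_1$-algebras.
\end{definition}

\begin{definition}
For a lift $\cA_R$ of $\cA$, let $D^b(\cA_R)$ be the $\infty$-category of $\cA_R$-modules $M$ which are bounded below and for which $k\otimes_RM$ is a pseudo-coherent complex of graded $A$-modules of finite Tor-dimension over $k$. The \emph{category of singularities} is the Verdier quotient
$$
 \Dsg(\cA_R)=D^b(\cA_R)/\Perf\cA_R .
$$
The quotient of $D^b(\cA_R)$ by the modules supported on finite subsets of $L$ is denoted by $D^b(\qgr\cA_R)$.
\end{definition}

When $R$ is a field, these are the categories considered in \cite{U}. Our main result is the following:

\begin{theorem}\label{th:main}
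For all $p_1,\dots,p_n\ge2$ and every connective $E_\infty$-ring $R$, the category $\cA$ has a lift $\cA_R$, unique up to equivalence. There is an $R$-linear equivalence
$$
 \Dsg(\cA_R)\simeq\cF_R .
$$
\end{theorem}

The main theorem of \cite{U} is the case where $R$ is a field and $n=3$. The relation with weighted projective lines of genus one also holds over $\bS$:

\begin{theorem}\label{th:CY}
If $\sum_i1/p_i=1$, then $D^b(\qgr\cA_R)\simeq\cF_R$.
\end{theorem}

Every degree shift lifts to $\cA_R$, but these lifts need not form an action of $L$. Theorem \ref{th:main} moves this problem to the Fukaya category, where it splits into one-variable contributions. Over the sphere, this gives a complete answer:

\begin{theorem}\label{th:ring}
Let $k=\bZ$, so that $a_i=\pm1$. The following are equivalent.
\begin{enumerate}
\item $A$ lifts to $\bS$ as an $L$-graded algebra.
\item $A$ lifts to $\bS$ as an ungraded algebra.
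\item No prime divides three of the exponents, and $a_i=-a_j$ whenever $i\ne j$ and both $p_i$ and $p_j$ are even.
\end{enumerate}
\end{theorem}

For example, the rings defined by $x^2+y^3+z^5$ and by the simple elliptic singularity $x^2+y^3-z^6$ lift to the sphere spectrum. Those with exponents $(3,3,3)$ and $(2,4,4)$ do not lift for any choice of signs. The obstructions come from $\alpha_1\in\pi_3\bS$ and $\eta\in\pi_1\bS$ respectively.

These obstructions disappear over $MU$ or $ku$. Over $\bS$, on the other hand, associativity cannot be improved to commutativity:

\begin{proposition}\label{pr:extra}
\begin{enumerate}
\item If $\pi_mR=0$ for all odd $m$, then $A$ lifts to $R$ as a graded algebra.
\item If $k=\bZ$ and $n\ge3$, then no graded lift of $A$ to $\bS$ is a graded $E_2$-algebra.
\end{enumerate}
\end{proposition}

The first assertion is a graded form of Angeltveit's theorem on quotients of even ring spectra \cite{A}.

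As in \cite{U}, the symplectic side of Theorem \ref{th:main} is a tensor product. We do not construct Floer homotopy types for $W_{p_1}+\dots+W_{p_n}$. Remark \ref{rm:Floer} shows that any construction which refines the tensor product over $\bZ$ must give $\cF_\bS$.

\section{Generalities on lifts}

This section collects the deformation theory that we need, following Lurie \cite{HA,SAG}. Tensor products and mapping complexes are derived, and we put $\overline M=k\otimes_RM$. A bounded below $R$-module $M$ is zero, free, or perfect as soon as $\overline M$ is; see \cite[\S2.7.3]{SAG}. We refer to this as Nakayama's lemma.

By an \emph{algebra} over $R$, we mean an $E_1$-algebra in one of the following monoidal $\infty$-categories:
\begin{enumerate}
\item[(a)] square matrices of $R$-modules indexed by a fixed set, in which case an algebra is an $R$-linear category;
\item[(b)] $R$-modules graded by an abelian group, possibly trivial;
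\item[(c)] $L$-graded modules over $R[x_1,\dots,x_n]=R\otimes\Sigma^\infty_+\mathbb N^n$.
\end{enumerate}
Let $B$ be an algebra over $k$ whose components are free $k$-modules in homological degree zero. For a discrete $k$-module $N$, put
$$
 HH^*(B;N)=\Ext^*(B,B\otimes_kN),
$$
computed in bimodules in the same monoidal $\infty$-category.

\begin{lemma}\label{lm:obs}
For $m\ge1$, a lift of $B$ to $\tau_{\le m-1}R$ extends to $\tau_{\le m}R$ if and only if a class in $HH^{m+3}(B;\pi_mR)$ vanishes. This class is compatible with forgetting a grading. If all these groups vanish, then $B$ lifts to $R$. If $HH^{m+2}(B;\pi_mR)=0$ for all $m\ge1$, then any two lifts are equivalent.
\end{lemma}

\begin{proof}
Write $\Lift(R)$ for the space of lifts. Forming connective modules commutes with Postnikov limits of rings, and with pullbacks along maps which are surjective on $\pi_0$ \cite[Theorem 16.2.0.2 and Proposition 19.2.1.5]{SAG}. Hence so does $\Lift$. For $N=\pi_mR$, one has
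$\tau_{\le m}R\simeq\tau_{\le m-1}R\times_{k\oplus N[m+1]}k$
by \cite[\S7.4.1]{HA}. This gives a fibre sequence
$$
 \Lift(\tau_{\le m}R)\to\Lift(\tau_{\le m-1}R)\to\Lift(k\oplus N[m+1]).
$$

Since $k\oplus N[m+1]\simeq k\times_{k\oplus N[m+2]}k$, the last term is the automorphism space of the trivial lift to $k\oplus N[m+2]$. This is the space of derivations $B\to B\otimes N[m+2]$, that is, of bimodule maps from the fibre of the multiplication $B\otimes B\to B$ to $B\otimes N[m+2]$. Its $\pi_0$ and $\pi_1$ are therefore $HH^{m+3}(B;N)$ and $HH^{m+2}(B;N)$. These groups obstruct the lifting of points and of paths respectively, and the lemma follows by going up the tower.
\end{proof}

We call a category $B$ as above \emph{rigid} if $N\to HH^*(B;N)$ is an isomorphism for every $N$. The incidence category of a finite poset with a least element is rigid, since its normalized Hochschild complex is the cochain complex of the nerve.

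\begin{lemma}\label{lm:rigid}
A rigid category $B$ has a unique lift $B_R$. The $\infty$-group $\Aut(\Perf B_R)$ of $R$-linear autoequivalences has loop space $GL_1R$, and
$\pi_0\Aut(\Perf B_R)\to\pi_0\Aut(\Perf B)$
is injective.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lm:obs}. Let $T$ be the bimodule of an autoequivalence whose reduction is isomorphic to the identity. Its components are free by Nakayama's lemma, so its Postnikov layers are $B\otimes\pi_mR[m]$. Rigidity gives $\pi_m\map(B_R,T)\cong\pi_mR$ for all $m$, where the maps are bimodule maps.

Taking $T=B_R$ shows that the endomorphism ring of the identity functor is $R$. In general, an isomorphism $B\to\overline T$ lifts to a map $B_R\to T$, which is an equivalence by Nakayama's lemma.
\end{proof}

We also need base change for maps out of modules which are not perfect.

\begin{lemma}\label{lm:bc}
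Let $E$ and $M$ be bounded below modules over a lift $B_R$ of a category $B$. Assume that $V=\map(\overline E,\overline M)$ is perfect over $k$, and that $V\otimes_kN\to\map(\overline E,\overline M\otimes_kN)$ is an equivalence for every discrete $k$-module $N$. Then $\map(E,M)$ is a perfect $R$-module with reduction $V$.
\end{lemma}

\begin{proof}
Put $F(N)=\map(E,M\otimes_RN)$ for connective $R$-modules $N$, and choose $c$ such that $V$ is $c$-connective. One has $F(N)=V\otimes_kN$ for discrete $N$, and $F(N)=\lim F(\tau_{\le m}N)$ in general. Hence $F(N)$ is always $c$-connective.

The cofibre of $\bigoplus_\alpha F(N)\to F(\bigoplus_\alpha N)$ is exact in $N$, is $c$-connective, and vanishes for discrete $N$. It therefore vanishes for all $N$. Thus the cofibre $G(N)$ of $F(R)\otimes_RN\to F(N)$ vanishes on free modules.

Any $N$ is the cofibre of a map from a connective module $N'$ to a free module, so that $G(N)\simeq G(N')[1]$. Since $G$ takes $c$-connective values, iterating gives $G=0$. Now take $N=k$ and apply Nakayama's lemma.
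\end{proof}

\section{Rigidity of graded modules}\label{sc:HH}

The existence and uniqueness of $\cA_R$ follow from Lemma \ref{lm:rigid} and the next proposition. Its proof identifies the Hochschild complex of $\cA$ with a complex computing the group cohomology of $L$.

Every $u\in L$ has a unique expression
$$
 u=l(u)\vec c+\sum_ir_i(u)\vec x_i,\qquad 0\le r_i(u)<p_i .
$$
Put $X_i=a_ix_i^{p_i}$ and $\Gamma=k[X_1,\dots,X_n]/(X_1+\dots+X_n)\subset A$. Then
\begin{equation}\label{eq:Au}
 A_u=\prod_ix_i^{r_i(u)}\cdot\Gamma_{l(u)} .
\end{equation}

\begin{proposition}\label{pr:HH}
The category $\cA$ is rigid.
\end{proposition}

\begin{proof}
Write $x_i$ and $y_i$ for the variables of the two factors of $A\otimes A$. The Tate resolution \cite{T} of $A$ over $A\otimes A$ has exterior generators $e_i$ of degree $\vec x_i$ and a divided power generator $t$ of degree $\vec c$, with
\begin{equation}\label{eq:Tate}
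 de_i=y_i-x_i,\qquad
 dt=\sum_ia_i\frac{y_i^{p_i}-x_i^{p_i}}{y_i-x_i}\,e_i .
\end{equation}
A graded bimodule $M$ gives an $\cA$-bimodule $(u,v)\mapsto M_{v-u}$. This turns \eqref{eq:Tate} into a projective resolution of $\cA$.

Let $F$ be the module of all functions $L\to N$, and $g_i$ be translation by $\vec x_i$. The resolution shows that $HH^*(\cA;N)$ is computed by the degree-preserving maps from \eqref{eq:Tate} to $A\otimes F$, where $x_i$ acts as $x_i\otimes1$ and $y_i$ acts as $x_i\otimes g_i$.

Since $p_i\ge2$, equation \eqref{eq:Au} shows that the value of such a map on the basis element $e_Jt^{(s)}$ lies in $\prod_{i\in J}x_i\cdot\Gamma_s\otimes F$. After removing the factor $\prod_{i\in J}x_i$, the complex becomes
\begin{equation}\label{eq:cx}
 \Lambda[\xi_1,\dots,\xi_n]\otimes\Gamma\otimes F,\qquad
 d=\sum_i(g_i-1)\xi_i+\sum_i\nu_iX_i\frac{\partial}{\partial\xi_i},
\end{equation}
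where $\nu_i=1+g_i+\dots+g_i^{p_i-1}$. Here $\xi_i$ and $X_i$ have cohomological degrees one and two.

On the other hand, $k[L]$ is the quotient of $k[g_1^{\pm1},\dots,g_n^{\pm1}]$ by the regular sequence
$$
 g_i^{p_i}-g_n^{p_n}=\nu_i(g_i-1)-\nu_n(g_n-1),\qquad i<n .
$$
The Tate resolution of the trivial $k[L]$-module thus has generators $e_1,\dots,e_n$ and $t_1,\dots,t_{n-1}$, with $de_i=g_i-1$ and $dt_i=\nu_ie_i-\nu_ne_n$. Map this resolution to $F$, let $X_i$ be dual to $t_i$, and put $X_n=-X_1-\dots-X_{n-1}$. The result is again \eqref{eq:cx}. Hence
$$
 HH^*(\cA;N)\cong H^*(L;F).
$$
Since $F$ is coinduced, the right-hand side consists of the constant functions in degree zero.
\end{proof}

\section{The category of singularities}

We now complete the proofs of Theorems \ref{th:main} and \ref{th:CY}. The semiorthogonal decompositions below are modelled on those in \cite{O,U,HIMO}.

Order $L$ by $u\le v$ if $l(v-u)\ge0$. Then $\cA_R(u,u)=R$, and $\cA_R(u,v)=0$ unless $u\le v$. Consequently, modules supported on a convex subset of $L$ are the same as modules over the corresponding full subcategory. Let $P_u=\cA_R(u,-)$, and let $S_u$ be the module with value $R$ at $u$ and zero elsewhere. Put $\vec\omega=\vec c-\sum_i\vec x_i$ and
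$$
 I=\Bigl\{\sum_ir_i\vec x_i\Bigm|0\le r_i\le p_i-2\Bigr\}.
$$
The set $I$ is convex, and as a poset it is a product of chains.

\begin{lemma}\label{lm:gen}
Let $R=k$.
\begin{enumerate}
\item The objects $P_u$ for $u\in L$ and $S_v$ for $v\in I$ generate $D^b(\cA)$ as a thick subcategory.
\item One has $\map(S_v,P_u)=0$ unless $v=u+\vec\omega$, and $\map(S_v,S_u)=0$ unless $v\le u$. Moreover $\map(S_u,S_u)=k$.
\item For $E,M\in D^b(\cA)$, the complex $\map(E,M)$ is perfect over $k$, and $\map(E,M)\otimes N\simeq\map(E,M\otimes N)$ for every discrete $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $A$ is finite free over its polynomial subring $B_i=k[x_j\mid j\ne i]$, which contains $x_i^{p_i}$. An object $M\in D^b(\cA)$ is thus pseudo-coherent over $B_i$. It has finite Tor-dimension over $B_i$ by the Koszul resolution of the diagonal, so it is perfect over $B_i$. The same holds for the summand $M'$ consisting of the degrees $u$ with $r_i(u)=0$.

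Represent $M$ by a complex of graded modules. The formula
$$
 m\mapsto x_i^{r}\otimes x_i^{p_i-r}m,\qquad r=r_i(\deg m),
$$
defines an $A$-linear chain map $M\to(A\otimes_{B_i}M')(\vec c)$. Its composite with the action map is multiplication by $x_i^{p_i}$. Hence $x_i^{p_i}$ acts by zero on every object of $\Dsg(\cA)$.

It follows that $M$ is a summand in $\Dsg(\cA)$ of its Koszul complex with respect to $x_1^{p_1},\dots,x_n^{p_n}$. This complex is perfect over $k$. Filtering it by degree shows that it lies in the thick subcategory generated by all the $S_u$.

To reduce to $u\in I$, we use the argument of \cite[\S4]{U}. Up to degree shift, any $p_i$ consecutive modules $S_u,S_{u+\vec x_i},\dots$ are the factors of a filtration of the perfect module $A/(x_j\mid j\ne i)$. So each of them is generated by the others and perfect modules. Starting from $I$ and treating one direction at a time, we reach every $S_u$.

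(2) and (3). The complex \eqref{eq:Tate} induces a free resolution of $S_v$ with one generator in each degree $v+\sum_{i\in J}\vec x_i+s\vec c$. This gives all the assertions for a pair $(S_v,S_u)$. Duality for the hypersurface $A$ in $k[x]=k[x_1,\dots,x_n]$ gives
$$
 \mathrm{RHom}_A(k,A\otimes N)
 \simeq\mathrm{RHom}_{k[x]}(k,k[x]\otimes N)(-\vec c)[1]
 \simeq N(-\vec\omega)[1-n],
$$
which gives them for $(S_v,P_u)$. Assertion (3) is clear for $E=P_u$, and the general case follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{lm:bc} and \ref{lm:gen}, mapping spectra in $D^b(\cA_R)$ are perfect over $R$ and commute with reduction. Consider the sequence
$$
 (P_u)_{l(u)\ge0},\qquad(S_v)_{v\in I},\qquad(P_u)_{l(u)<0},
$$
where the outer groups are listed in decreasing order and the middle one in increasing order, for a linear extension of $\le$. We have $l(v-\vec\omega)=-1$ for $v\in I$. By Lemma \ref{lm:gen} and Nakayama's lemma, every member has endomorphism ring $R$, and there are no maps from a member to an earlier one.

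Let $M\in D^b(\cA_R)$. Then $\overline M$ lies in the thick subcategory generated by the reductions of finitely many members $E_1,\dots,E_r$, listed in order. The cofibre of
$$
 \map(E_r,M)\otimes_RE_r\to M
$$
has reduction in the thick subcategory generated by $\overline E_1,\dots,\overline E_{r-1}$. After $r$ such steps we reach a module with zero reduction, which is zero.

The three groups therefore generate the components of a semiorthogonal decomposition
$$
 D^b(\cA_R)=\langle\cP_+,\cT,\cP_-\rangle .
$$
The outer components generate $\Perf\cA_R$, so that $\Dsg(\cA_R)\simeq\cT$.

The category $\cT$ consists of the modules over $\cA_R|_I$ with perfect values. By \eqref{eq:Au}, $\cA|_I$ is the incidence category of $I$, which is rigid. Its lift $\cA_R|_I$ is thus the incidence category over $R$, and
$$
 \cT\simeq\Fun(I,\Perf R)\simeq\bigotimes_i\Fun(\{0<\dots<p_i-2\},\Perf R).
$$
The $i$-th factor is generated by the modules $S_0,\dots,S_{p_i-2}$. Their two-term projective resolutions show that they form a copy of $\Fuk_RW_{p_i}$. Hence $\cT\simeq\cF_R$.
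\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CY}]
Define $\deg:L\to\mathbb Q$ by $\deg\vec x_i=1/p_i$, so that $\deg\vec\omega=0$. Let $\cS_{<0}$, $\cS_{\ge0}$, $\cP_{<0}$ and $\cP_{\ge0}$ be the thick subcategories generated by the $S_u$ and the $P_u$ of the indicated degrees. Let $\cD\subset D^b(\cA_R)$ consist of the modules vanishing in negative degrees.

For $M\in D^b(\cA_R)$, one has $M_u=0$ for $\deg u\ll0$, and $\map(S_u,M)=\map(M,P_u)=0$ for $\deg u\gg0$, since this holds for the generators. So we can project $M$ using only the finitely many $S_u$ or $P_u$ in a bounded range of degrees. This gives
$$
 D^b(\cA_R)=\langle\cS_{<0},\cW,\cS_{\ge0}\rangle
 =\langle\cP_{\ge0},\cW',\cP_{<0}\rangle,
$$
where $\cW=\cD\cap\cS_{\ge0}^\perp$ and $\cW'=\cD\cap{}^\perp\cP_{\ge0}$. Thus $\cW\simeq D^b(\qgr\cA_R)$ and $\cW'\simeq\Dsg(\cA_R)$.

It remains to show $\cS_{\ge0}^\perp={}^\perp\cP_{\ge0}$. Mapping spectra are perfect and commute with base change to the residue fields of $k$, so we may assume that $R$ is a field. There Orlov's argument applies. The duality $D=\mathrm{RHom}_A(-,A)$ sends $P_u$ to $P_{-u}$ and $S_u$ to a shift of $S_{\vec\omega-u}$. Both conditions on $M$ therefore say that $DM$ vanishes in all degrees $\le0$.
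\end{proof}

\begin{remark}\label{rm:Floer}
Let $\mathcal B$ be a spectral category with bounded below mapping spectra such that $\bZ\otimes\mathcal B\simeq\bigotimes_i\Fuk_\bZ W_{p_i}$. Then $\Perf\mathcal B\simeq\cF_\bS$. Indeed, after shifting its objects, the tensor product has free morphism groups in degree zero. It is derived Morita equivalent to the incidence category of $I$, hence rigid, and Lemma \ref{lm:rigid} applies.
\end{remark}

\section{Degree shifts on the Fukaya category}

In this section, the obstruction to lifting the graded ring $A$ is expressed through the one-variable factors of $\cF_R$. We identify $\cF_R$ with $\Dsg(\cA_R)$.

\begin{lemma}\label{lm:TS}
Partition the variables into nonempty sets $J_t$, with corresponding Fermat rings $A_t$ and grading groups $L_t$. The equivalence $\bigotimes_t\Dsg(\cA_t)\simeq\Dsg(\cA)$ given by Theorem \ref{th:main} over $k$ is equivariant with respect to $\prod_tL_t\to L$.
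\end{lemma}

\begin{proof}
The external tensor product, followed by restriction along $A\to\bigotimes_tA_t$, is equivariant. If $M$ is a module over the factors other than $A_t$, then
$$
 A_t\otimes M=A\otimes_{k[x_j\mid j\notin J_t]}M .
$$
This is perfect when $M$ is a product of the generators in Lemma \ref{lm:gen}. So the functor descends to the categories of singularities. On modules supported on the sets $I_t\subset L_t$, it is the tensor product decomposition of $\Fun(I,\Perf k)$ used above.
\end{proof}

Let $\cC_R$ be either $\Perf\cA_R$ or $\cF_R$. Degree shifts define a homomorphism $L\to\pi_0\Aut(\cC_k)$, and we form the $\infty$-group
$$
 \mathcal G(\cC_R)=L\times_{\pi_0\Aut(\cC_k)}\Aut(\cC_R).
$$
By the uniqueness of $\cA_R$, each degree shift lifts to an autoequivalence of $\Perf\cA_R$. Such a lift permutes the $P_u$, so it preserves $D^b(\cA_R)$ and acts on $\cF_R$. We obtain a map $\mathcal G(\Perf\cA_R)\to\mathcal G(\cF_R)$. It is an equivalence, because Lemma \ref{lm:rigid} shows that both sides have $\pi_0=L$ and loop space $GL_1R$.

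Write $Y_R$ for the common classifying space. It is natural in $R$ and sits in a fibre sequence
$$
 B^2GL_1R\to Y_R\to BL .
$$
The action of $L$ on graded $A$-modules is a section $\sigma:BL\to Y_k$.

\begin{lemma}\label{lm:section}
The graded algebra $A$ lifts to $R$ if and only if $\sigma$ lifts to $Y_R$.
\end{lemma}

\begin{proof}
A graded lift of $A$ gives a lift of $\cA$, which must be $\cA_R$. The degree shifts of its graded modules then lift $\sigma$. Conversely, a lift of $\sigma$ is an action of $L$ on $\Perf\cA_R$ which reduces to the action by degree shifts. The endomorphism object of $P_0$ in $L$-graded $R$-modules is then a connective graded $E_1$-algebra with reduction $A$.
\end{proof}

Let $\pic_R$ be the connective spectrum formed by the invertible $R$-modules equivalent to an even shift of $R$. Its homotopy groups are
$$
 \pi_0=\bZ,\qquad\pi_1=k^\times,\qquad\pi_{m+1}=\pi_mR\quad(m\ge1).
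$$
In particular, $\pic_k=\tau_{\le1}\pic_R$. Put $G=L/\bZ\vec c=\prod_i\bZ/p_i$.

\begin{proposition}\label{pr:mu}
For each $p\ge2$, there is a class $\mu_p\in\pic_R^2(B\bZ/p)$ whose image generates $H^2(\bZ/p;\bZ)$, such that $Y_R$ is the fibre of
$$
 \mu=\sum_i\mathrm{pr}_i^*\mu_{p_i}:BG\to\Omega^\infty\Sigma^2\pic_R .
$$
This description is natural in $R$, and $Y_R\to BG$ induces the projection $L\to G$ on $\pi_1$.
\end{proposition}

\begin{proof}
The connected $E_\infty$-group $K=\Omega^\infty\Sigma\pic_R$ maps to the invertible $R$-linear stable categories. It therefore acts by tensor product on the space of all such categories.

Suppose first that $n=1$, and write $Y_R(p)$ for $Y_R$. The exact sequence of bimodules
$$
 0\to A(-p)\to(A\otimes A)(-1)\to A\otimes A\to A\to0
$$
shows that the degree shift by $p$ is isomorphic to $[2]$ on $\cF_k$. Hence $Y_R(p)$ is a covering space of $B\Aut(\cF_R)$ whose fundamental group contains the image of $\pi_1K$. The action of $K$ thus lifts to $Y_R(p)$.

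An orbit map $K\to Y_R(p)$ is the inclusion $p\bZ\subset\bZ$ on $\pi_1$, and an isomorphism on higher homotopy groups. So $Y_R(p)$ is a principal $K$-bundle over $B\bZ/p$. Let $\mu_p$ be its class. Its image in $H^2(\bZ/p;\bZ)$ classifies the extension $p\bZ\to\bZ\to\bZ/p$, and is a generator.

For general $n$, the fibre $Y'$ of $\mu$ is the contracted product $\bigl(\prod_iY_R(p_i)\bigr)\times_{K^n}K$. Its fundamental group is $L$. The tensor product of categories defines a map $Y'\to B\Aut(\cF_R)$, which is an isomorphism on $\pi_m$ for $m\ge2$. By Lemma \ref{lm:TS}, it sends $\vec x_i$ to a lift of the degree shift by $\vec x_i$. It therefore induces an equivalence $Y'\simeq Y_R$.
\end{proof}

Put $E_R=\Sigma^2\tau_{\ge2}\pic_R$, so that $\pi_{m+3}E_R=\pi_mR$ for $m\ge1$. By Proposition \ref{pr:mu}, $Y_R$ is the fibre of a map $Y_k\to\Omega^\infty E_R$. This map is equivariant with respect to the connecting map $\Sigma\pic_k\to E_R$. Composing it with $\sigma$ gives a class
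$$
 o_R(A)\in E_R^0(BL).
$$
By Lemma \ref{lm:section}, \emph{the graded algebra $A$ lifts to $R$ if and only if $o_R(A)=0$}. More generally, $o_R(A)$ vanishes on a subgroup of $L$ exactly when the action of that subgroup on $\cF_k$ lifts to $\cF_R$.

Twisting the multiplication of $A$ by a cocycle $\epsilon\in H^2(L;k^\times)$ does not change $\cA$ up to isomorphism, and translates $\sigma$ by $\epsilon$. It thus changes $o_R(A)$ by $\pm\partial\epsilon$, where
$$
 \partial:\Sigma^2Hk^\times\to\Sigma\pic_k\to E_R .
$$

\begin{remark}
Lurie's comparison with the $J$-homomorphism \cite{Rot} indicates that $\mu$ is the image of the standard representation of $G$ on $\mathbb C^n$. A null-homotopy of $\mu$ on $BL$ would then be Maslov data for $[\mathbb C^n/L]$ in the sense of \cite{NS}. We neither prove nor use this identification.
\end{remark}

\section{Fermat rings over the sphere spectrum}

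It remains to prove Theorem \ref{th:ring} and Proposition \ref{pr:extra}. Until the end of the proof of the theorem, let $k=\bZ$, $E=E_\bS$ and $o=o_\bS(A)$.

For $i\ne j$, let $L_{ij}\subset L$ be generated by $\vec x_i$ and $\vec x_j$. Let $\epsilon_i\in H^2(L;\{\pm1\})$ be the class of the cocycle
$$
 (u,v)\mapsto(-1)^{\lfloor(r_i(u)+r_i(v))/p_i\rfloor}.
$$
It is pulled back from the reduction modulo two of a generator of $H^2(\bZ/p_i;\bZ)$.

\begin{lemma}\label{lm:two}
The restriction of $o$ to $L_{ij}$ is zero if $a_i=-a_j$, and is the restriction of $\partial\epsilon_i$ if $a_i=a_j$.
\end{lemma}

\begin{proof}
The ring $\bZ[x_i,x_j]/(x_i^{p_i}-x_j^{p_j})$ is a monoid algebra, so it has a graded lift to $\bS$. Hence the action of $L_{ij}$ on its category of singularities lifts to $\bS$. If $a_i=-a_j$, tensor this action with the trivial action on the remaining factors. By Lemma \ref{lm:TS}, the result lifts the action of $L_{ij}$ on $\cF_\bZ$. The second case follows from the first, since twisting by $\epsilon_i$ changes the sign of $a_i$.
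\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ring}]
The implication $(1)\Rightarrow(2)$ is clear.

Assume (3). The homotopy groups of $E$ are finite, so that $E\simeq\prod_\ell E_{(\ell)}$. It suffices to show that each component $o_\ell$ of $o$ vanishes. Restriction to a subgroup of $L$ of index prime to $\ell$ is an isomorphism on cohomology with coefficients in a finite $\ell$-group, and hence on $E_{(\ell)}$-cohomology.

If $\ell$ divides at most one exponent, some $\bZ\vec x_i$ is such a subgroup, and $E_{(\ell)}^0(S^1)=0$. Otherwise $\ell$ divides exactly two exponents $p_i$ and $p_j$, and $L_{ij}$ is such a subgroup. For $\ell=2$, Lemma \ref{lm:two} and the sign condition give $o_2=0$. For odd $\ell$, the map $\partial$ becomes null in $E_{(\ell)}$, so Lemma \ref{lm:two} gives $o_\ell=0$ for either sign. This proves (1).

Now assume that (3) fails. If three exponents are even, then two of the corresponding signs agree. So we are in one of the following cases:
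\begin{enumerate}
\item[(i)] $\ell=2$ divides $p_i$ and $p_j$ for some $i\ne j$ with $a_i=a_j$;
\item[(ii)] an odd prime $\ell$ divides three exponents, say $p_1$, $p_2$ and $p_3$.
\end{enumerate}
Put
$$
 R=\bZ\times_{\bZ_{(\ell)}}\tau_{\le2\ell-3}\bS_{(\ell)} .
$$
Its only nonzero homotopy groups are $\pi_0=\bZ$ and $\pi_{2\ell-3}=\bF_\ell$. By Lemma \ref{lm:obs}, there is a single obstruction to lifting $A$ to $R$, and it lies in $HH^{2\ell}(A;\bF_\ell)$. The resolution \eqref{eq:Tate} shows that the graded version of this group is a direct summand of the ungraded one. To disprove (2), it is thus enough to show that $A$ has no graded lift to $R$.

\emph{Case (i).} Here $E_R=\Sigma^4H\bF_2$. The real $J$-homomorphism, from $ko$ to the Picard spectrum of $\bS$, is an isomorphism on $\pi_1$ and $\pi_2$. Hence $\partial$ is the corresponding $k$-invariant $Sq^2$ of $ko$.

The element $(p_i/2)\vec x_i-(p_j/2)\vec x_j$ generates a subgroup $\bZ/2\subset L_{ij}$ which injects into $\bZ/p_i$. So $\epsilon_i$ restricts to the nonzero element of $H^2(\bZ/2;\bF_2)$. By Lemma \ref{lm:two}, $o_R(A)$ restricts to $Sq^2\epsilon_i=\epsilon_i^2\ne0$.

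\emph{Case (ii).} Put
$$
 Z=\Sigma^2(\pic_R)_{(\ell)}=\tau_{\le2\ell}\Sigma^2(\pic_\bS)_{(\ell)} .
$$
For any space $T$, there is an exact sequence
\begin{equation}\label{eq:Z}
 H^1(T;\bZ_{(\ell)})\to H^{2\ell}(T;\bF_\ell)\to Z^0(T)\to H^2(T;\bZ_{(\ell)}).
\end{equation}
Suppose that $\sigma$ lifts to $Y_R$. Then $\mu$ vanishes on $BL$ by Proposition \ref{pr:mu}. Put $w_i=(p_i/\ell)\vec x_i$, and pull $\mu$ back along
$$
 V=(\bZ/\ell)^2\to L,\qquad(g,h)\mapsto g(w_1-w_3)+h(w_2-w_3).
$$
This gives a relation $\mathrm{pr}_1^*\theta_1+\mathrm{pr}_2^*\theta_2=s^*\theta$ in $Z^0(BV)$. Here $s:V\to\bZ/\ell$ is the sum, and the classes $\theta_1,\theta_2,\theta\in Z^0(B\bZ/\ell)$ map to generators of $H^2$. Restricting to the two axes gives $\theta_1=\theta_2=\theta$. Thus $\theta$ is primitive.

The complex $J$-homomorphism $ku\to\pic_\bS$ is an isomorphism on $\pi_0$. Since $\Omega^\infty\Sigma^2ku\simeq BU$, it sends a virtual bundle $\xi$ of rank zero on $T$ to a class $j(\xi)\in Z^0(T)$. This class is additive in $\xi$, and its image in $H^2$ is $\pm c_1(\xi)$. By \eqref{eq:Z},
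$$
 \theta=j(\chi-1)+b\,c_1(\chi)^\ell
$$
for a faithful character $\chi$ and some $b\in\bF_\ell$. The last term is primitive. With $\chi_i=\mathrm{pr}_i^*\chi$, we conclude that
\begin{equation}\label{eq:prim}
 j\bigl((\chi_1-1)(\chi_2-1)\bigr)=0\quad\text{in }Z^0(BV).
\end{equation}

Let $H$ be the Hopf bundle. By \eqref{eq:Z}, the universal class $j((H_1-1)(H_2-1))$ on $\CP^\infty\wedge\CP^\infty$ is a polynomial over $\bF_\ell$ in the two Chern classes. Such polynomials inject into $H^*(BV;\bF_\ell)$, and $H^1(BV;\bZ_{(\ell)})=0$. So \eqref{eq:prim} forces the universal class to vanish.

Restrict it to $\CP^{\ell-1}\wedge\CP^1$. This space has dimension $2\ell$, so the truncation in the definition of $Z$ loses nothing. By Bott periodicity, the restriction is the $\ell$-local class of the stable spherical fibration of $H-1$ on $\CP^{\ell-1}$. Hence $rH$ is stably fibre homotopy trivial on $\CP^{\ell-1}$ for some $r>0$ prime to $\ell$. But its Thom class $U$ satisfies
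$$
 P^1U=r\,c_1(H)^{\ell-1}U\ne0,
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:extra}]
(1) Regard $A$ as an algebra of type (c). The derived tensor product $A\otimes_{k[x]}A$ is an exterior algebra over $A$ on one generator of homological degree one. The bimodule $A$ therefore has a resolution with generators in even degrees, and $HH^*(A;N)$ is concentrated in even degrees. If $\pi_mR\ne0$, then $m+3$ is odd, so all the obstruction groups in Lemma \ref{lm:obs} vanish.

(2) Suppose that $\widetilde A$ is a graded $E_2$-lift. It is free over $\bS$, so $\pi_1\widetilde A=\eta\cdot A/2$. Multiplication makes the fundamental groupoid of $\Omega^\infty\widetilde A$ braided monoidal. For $a,b\in A$, let $Q(a)\in\pi_1\widetilde A$ be the braiding of $a$ with itself, and $[a,b]\in\pi_1\widetilde A$ be the double braiding.

The hexagon and distributivity axioms give the usual identities. The bracket is biadditive and a derivation in each variable, $[a,a]=2Q(a)=0$, and
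\begin{align*}
 Q(ab)&=a^2Q(b)+b^2Q(a)+ab[a,b],\\
 Q(a+b)&=Q(a)+Q(b)+[a,b]+\eta ab .
\end{align*}
The term $\eta ab$ is the additive symmetry which exchanges the summands $ab$ and $ba$ of $(a+b)^2$.

By \eqref{eq:Au}, $[x_i,x_j]$ is a scalar multiple of $\eta x_ix_j$. Thus $[X_i,X_j]=c_{ij}\eta X_iX_j$ with $c_{ij}\in\bF_2$ and $c_{ii}=0$. The relation $[X_i,\sum_jX_j]=0$ gives $c_{ij}=0$, because $\Gamma/2$ is a polynomial ring in the $X_j$ with $j\ne i$.

Next, $Q(x_i^{p_i})=p_ix_i^{2p_i-2}Q(x_i)$. This vanishes if $p_i$ is even. If $p_i$ is odd, then $Q(x_i)$ is a scalar multiple of $\eta x_i^2$ by \eqref{eq:Au}. In both cases $Q(X_i)=q_i\eta X_i^2$ for some $q_i\in\bF_2$. Applying $Q$ to $\sum_iX_i=0$ now gives
$$
 \sum_iq_iX_i^2+\sum_{i<j}X_iX_j=0\quad\text{in }\Gamma/2 .
$$
Substitute $X_3=X_1+X_2$, and $X_i=0$ for $i>3$. The coefficient of $X_1X_2$ on the left-hand side is then $1$, which is a contradiction.
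\end{proof}

\end{document}
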